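# Pretorsion theories on internal categories and Taylor varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facchini and Finocchiaro proved that equivalence relations and partial orders form a pretorsion theory on preordered sets, and constructed its stable category. We extend their theorem, with the same trivial objects, to all internal categories in any exact category with stable unions of countable chains. For categories internal to a variety, groupoids and gaunt categories form a pretorsion theory if and only if the variety has a Taylor term. Groupoids and skeletal categories form one in every Taylor variety, in no other variety of monoids, and in exactly those elementary toposes that have a natural numbers object. Finally, every pretorsion theory has a universal stable category, relative to any prescribed set of colimits.

## 1. Introduction

Let $\mathcal T,\mathcal F$ be non-empty full replete subcategories of a category $\mathcal A$. The objects of $\mathcal Z=\mathcal T\cap\mathcal F$, and the morphisms that factor through them, are called *trivial*. Prekernels, precokernels and short preexact sequences are defined like kernels, cokernels and short exact sequences, with trivial morphisms in place of zero morphisms. The pair $(\mathcal T,\mathcal F)$ is a *pretorsion theory* if:

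* **(P1)** every morphism from an object of $\mathcal T$ to an object of $\mathcal F$ is trivial;
* **(P2)** every object $A$ lies in a short preexact sequence $TA\to A\to FA$ with $TA\in\mathcal T$ and $FA\in\mathcal F$.

### Known results

Facchini and Finocchiaro [FF] proved that equivalence relations and partial orders form a pretorsion theory on preordered sets, whose trivial objects are the discrete ones. They also constructed a pointed *stable category*, in which the preexact sequences become exact. Their work has been extended in three directions.

1. **Other base categories.** Facchini, Finocchiaro and Gran [FFG] proved the theorem for internal preorders in any Barr-exact category.
2. **Categories in place of preorders.** On $\mathrm{Cat}$, Xarez [X] found the pretorsion theory of symmetric and antisymmetric categories. Borceux, Campanini, Gran and Tholen [BCGT] found that of groupoids and skeletal categories. Both have non-discrete trivial objects. Remark 4.4 of [BCGT] internalizes the latter to Mal'tsev varieties, where every internal category is a groupoid.
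3. **Stable categories.** Borceux, Campanini and Gran found the universal property of the stable category [BCG1]. In [BCG2] they asked whether every pretorsion theory has an associated universal torsion theory. They constructed one for lextensive categories, under closure hypotheses on $\mathcal Z$. Other constructions apply to categories with a coherent system of subobjects [BC] and to additive categories [CF].

We combine the first two directions, and remove the hypotheses from the third.

### New results

Let $\mathcal E$ be a Barr-exact category and $\mathrm{Cat}(\mathcal E)$ its category of internal categories. Call an arrow $x\to y$ *cyclic* if there exists an arrow $y\to x$. An internal category is:

* *gaunt* if every invertible arrow is an identity;
* *skeletal* if every invertible arrow is an automorphism;
* *symmetric* if every arrow is cyclic;
* *acyclic* if every cyclic arrow is an identity.

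For preorders, "groupoid" and "symmetric" both mean equivalence relation, while "gaunt", "skeletal" and "acyclic" all mean partial order.

Call an internal category *normal* if, for all $f\colon x\to y$, $g\colon y\to z$ and every automorphism $v$ of $y$,
$$gf\text{ invertible}\ \Longrightarrow\ gvf\text{ invertible}.$$

We say that $\mathcal E$ satisfies **(U)** if increasing sequences of subobjects have unions that are stable under pullback. All finitary varieties and all Grothendieck toposes satisfy (U). Section 3 defines *tame* internal categories by requiring one particular such union. Under (U), every internal category is tame.

**Theorem A.** *Let $\mathcal E$ be exact.*

1. *A tame internal category $C$ lies in a sequence $G\to C\to P$, short preexact relative to the discrete categories, with $G$ a groupoid and $P$ gaunt, if and only if $C$ is normal. Groupoids and gaunt categories form a pretorsion theory on the full subcategory of tame normal categories. This subcategory contains all internal preorders.*
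2. *If $\mathcal E$ satisfies (U), symmetric and acyclic categories form a pretorsion theory on all of $\mathrm{Cat}(\mathcal E)$.*

*In both cases the trivial objects are the discrete categories, and the sequence of a preorder is that of [FF, FFG].*

Part (1) thus contains the pretorsion theorems of [FF] and [FFG]. It is in the spirit of the search in [GJ] for the largest subcategory on which a given pair is a pretorsion theory.

Varieties are finitary and one-sorted. A *Taylor term* for a variety is a term $t(x_1,\dots,x_n)$ such that the variety satisfies $t(x,\dots,x)=x$ and, for each $i$, an identity
$$t(a_1,\dots,a_n)=t(b_1,\dots,b_n),\qquad a_j,b_j\in\{x,y\},\quad a_i=x,\quad b_i=y. \tag{$T_i$}$$
A variety has such a term exactly when it satisfies a non-trivial idempotent Mal'tsev condition [T]. Examples include semilattices and all congruence modular varieties.

**Theorem B.** *For a variety $\mathcal V$, the following are equivalent.*

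1. *Groupoids and gaunt categories form a pretorsion theory on $\mathrm{Cat}(\mathcal V)$.*
2. *Groupoids are the torsion class of a pretorsion theory on $\mathrm{Cat}(\mathcal V)$ whose trivial objects are discrete.*
3. *Every category internal to $\mathcal V$ is normal.*
4. *$\mathcal V$ has a Taylor term.*

**Theorem C.** *Consider the statement that groupoids and skeletal categories form a pretorsion theory on $\mathrm{Cat}(\mathcal E)$.*

1. *It holds when $\mathcal E$ is a variety with a Taylor term.*
2. *For a variety of monoids, it holds if and only if the variety has a Taylor term. This happens if and only if the variety satisfies $x^{n+1}=x$ and $x^ny=yx^n$ for some $n\ge1$.*
3. *For an elementary topos, it holds if and only if the topos has a natural numbers object.*

In particular, the theorem of [BCGT], unlike that of [FF], does not extend to all exact categories. It fails for monoids and for commutative monoids. We do not classify all varieties in which it holds. The Taylor condition is not necessary in general, since $\mathrm{Set}$ has no Taylor term.

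Following [BCG1], a *torsion theory functor* from $(\mathcal A,\mathcal T,\mathcal F)$ to a pointed category with a torsion theory is a functor that preserves torsion and torsion-free objects and sends the sequences in (P2) to short exact sequences. Given a set $\mathcal K$ of cocones in $\mathcal A$, a *$\mathcal K$-functor* is a torsion theory functor that sends these cocones to colimits.

**Theorem D.** *Let $(\mathcal T,\mathcal F)$ be any pretorsion theory on a small category $\mathcal A$, and let $\mathcal K$ be any set of small cocones. There is a $\mathcal K$-functor $\Sigma\colon\mathcal A\to\mathcal S_{\mathcal K}$, the identity on objects, such that every $\mathcal K$-functor equals $H\Sigma$ for a unique functor $H$. This $H$ is a torsion theory functor.*

*For $\mathcal K=\varnothing$, smallness is unnecessary. In that case $\Sigma$ sends only trivial morphisms to zero, and sends all prekernels and precokernels to kernels and cokernels.*

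Large categories are covered by passing to a larger universe. Taking for $\mathcal K$ the finite coproducts gives the universal property of [BCG1, BCG2], with no extensivity or closure assumption. For general $\mathcal K$ this is an existence theorem, and $\Sigma$ may send non-trivial morphisms to zero.

## 2. Preliminaries

For an internal category $C$, we write $d,c\colon C_1\to C_0$ for domain and codomain. We write $C^\times$ and $C^{\rm cyc}$ for the subcategories of invertible and of cyclic arrows. Both are *wide*, meaning that they contain all objects.

In an exact category we argue with elements, using regular logic. Thus "there exists" means "after passing to a regular epimorphic cover".

An internal functor $\lambda\colon C\to D$ factors through a discrete category exactly when it sends every arrow to an identity. It factors through a skeletal groupoid exactly when it sends every arrow to an automorphism. Indeed, in these cases it factors through the wide subcategory of identities, respectively automorphisms, of $D$. In each case, the prekernel of a functor is the inverse image of that wide subcategory.

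A functor is *conservative* if it reflects invertibility.

**Lemma 2.1.** *Suppose that groupoids are the torsion class of a pretorsion theory on $\mathrm{Cat}(\mathcal E)$. In each sequence $G\to C\xrightarrow{\eta}D$ given by (P2), the functor $\eta$ is conservative.*

*Proof.* The inclusion $D^\times\to D$ is trivial by (P1). Hence the restriction of $\eta$ to $K=\eta^{-1}(D^\times)$ is trivial. The inclusion $K\to C$ therefore factors through the groupoid $G$, so $K\subseteq C^\times$. ∎

Our counterexamples use the monoid $M_0$ of all maps $\mathbb N\to\mathbb N$. Let
$$f(n)=2n,\qquad g(2n)=n,\qquad g(2n+1)=0,$$
and let $v$ interchange $2n$ and $2n+1$ for every $n$. Then
$$gf=1,\qquad v^2=1,\qquad gvf\text{ is constant}. \tag{2.1}$$
So $M_0$, as a one-object category, is not normal.

## 3. Proof of Theorem A

Let $W$ be a wide subcategory of $C$ that is symmetric as a category. Write $x\sim y$ if $W$ has an arrow $x\to y$. This is an equivalence relation on $C_0$.

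Define a relation $R=R_W$ on $C_1$ by putting $h\,R\,h'$ when
$$h=u\,g\,v\,f\,w,\qquad h'=u'g\,v'f\,w'$$
for some arrows $f,g$ of $C$ and $u,v,w,u',v',w'$ of $W$. The arrows $g$ and $f$ need not be composable. The relation $R$ is reflexive and symmetric, and $h\,R\,h'$ implies $dh\sim dh'$ and $ch\sim ch'$.

We call $C$ *tame* if, for $W=C^\times$, the chain $R\subseteq R^2\subseteq\cdots$ has a pullback-stable union.

**Lemma 3.1.** *Suppose that the chain $(R_W^n)$ has a pullback-stable union $\approx$. Relative to the discrete categories, $W\to C$ has a precokernel $p\colon C\to C/W$, where*
$$(C/W)_0=C_0/{\sim},\qquad (C/W)_1=C_1/{\approx}.$$
*If $h\in W$ and $h\,R\,h'$ imply $h'\in W$, then $W\to C\to C/W$ is short preexact.*

*Proof.* By stability, to derive a regular formula from $h\approx h'$ it suffices to derive it from $h\,R^n\,h'$ for every $n$. In particular, $\approx$ is an equivalence relation. Both quotients exist and are effective, and $d,c$ descend to them.

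For $w\colon x\to y$ in $W$ we have $1_x\,R\,w\,R\,1_y$. So $1_{[x]}=[1_x]$ is well defined, and $[w]$ is an identity.

For $cf\sim dg$, we wish to define
$$[g][f]=[gvf],\qquad v\colon cf\to dg\text{ any arrow of }W. \tag{3.1}$$
Suppose that $f\,R\,f'$, say $f=uambw$ and $f'=u'am'bw'$ with $u,m,w,u',m',w'\in W$. If $v,v'\in W$ and the composites $gvf$ and $gv'f'$ are defined, then
$$gvf=g(vu)(amb)w\ \ R\ \ g(v'u')(amb)w=(gv'u'a)\,m\,b\,w\ \ R\ \ (gv'u'a)\,m'b\,w'=gv'f'.$$
Along a chain witnessing $f\,R^n f'$, all codomains are $\sim$-equivalent, so a connecting arrow of $W$ exists at each stage. Hence $f\approx f'$ implies $gvf\approx gv'f'$. The argument for $g$ is dual. So $[gvf]$ depends only on $[g]$ and $[f]$.

The triples $(g,v,f)$ cover the composable pairs of classes, so (3.1) defines a morphism of $\mathcal E$. The associativity and unit laws follow from those of $C$, and the quotient maps form a functor $p$.

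Let $\lambda\colon C\to D$ send $W$ to identities. Then $\lambda_0$ is constant on $\sim$-classes. Since $\lambda(ugvfw)=\lambda(g)\lambda(f)$, the map $\lambda_1$ is constant on $\approx$-classes. The unique induced maps form a functor by (3.1). Thus $p$ is a precokernel.

Finally, $[h]$ is an identity if and only if $h\approx1_{dh}$. Under the last hypothesis of the lemma this forces $h\in W$, so $W$ is the prekernel of $p$. ∎

**Proof of A(1).** Suppose that $G\to C\xrightarrow{p}P$ is a sequence as in the statement. If $gf$ and $v$ are invertible, then $p(gvf)=p(gf)$ is an identity, because $P$ is gaunt. So $gvf$ belongs to the prekernel $G$ and is invertible. Hence $C$ is normal.

Conversely, let $C$ be tame and normal, and put $W=C^\times$. Suppose that $h=ugvfw$ is invertible and $h'=u'gv'fw'$. Then $(gv)f$ is invertible and $v^{-1}v'$ is an automorphism of $cf$. By normality,
$$gv'f=(gv)(v^{-1}v')f$$
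is invertible, and hence so is $h'$. Lemma 3.1 gives a short preexact sequence
$$C^\times\to C\to C/C^\times .$$

Suppose that $[f]$ has an inverse $[g]$ in $C/C^\times$. Then $gvf$ and $fv'g$ are invertible for suitable $v,v'\in W$. So $f$ has a left inverse and a right inverse, and $[f]$ is an identity. Thus $C/C^\times$ is gaunt.

Preorders, groupoids and gaunt categories are clearly normal. They are also tame, because $R$ is already an equivalence relation:

* in a preorder, $h\,R\,h'$ if and only if $dh\sim dh'$ and $ch\sim ch'$;
* in a groupoid, $h\,R\,h'$ if and only if $dh\sim dh'$;
* in a gaunt category, $R$ is equality.

So the sequence lies in the subcategory of tame normal categories, which proves (P2). A gaunt groupoid is discrete, and a functor from a groupoid to a gaunt category sends all arrows to identities. This proves (P1).

For a preorder, the description of $R$ shows that $C/C^\times$ is the usual partial order on $C_0/{\sim}$. ∎

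**Proof of A(2).** Put $W=C^{\rm cyc}$, which is a symmetric category. An arrow $h$ lies in $W$ if and only if $dh\sim ch$, and $R$ preserves this condition. By (U) and Lemma 3.1, the sequence $W\to C\to C/W$ is short preexact.

If $[f]$ is cyclic, there is $g$ with $dg\sim cf$ and $cg\sim df$. Composing $g$ with arrows of $W$ gives an arrow $cf\to df$. So $f\in W$ and $[f]$ is an identity. Thus $C/W$ is acyclic.

A symmetric acyclic category is discrete, and (P1) holds because functors preserve cyclic arrows. For a preorder we have $C^{\rm cyc}=C^\times$, so the sequence is the same as in (1). ∎

## 4. Proof of Theorem B

The implication (1)⇒(2) is immediate, and (3)⇒(1) follows from Theorem A.

Assume (2), and let $G\to C\xrightarrow{\eta}D$ be the sequence of $C$. The inclusion $D^\times\to D$ factors through a discrete category, so $D$ is gaunt. Hence $\eta(gvf)=\eta(gf)$ for every automorphism $v$. Lemma 2.1 now gives (3).

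It remains to prove (3)⇔(4). A category internal to $\mathcal V$ is the same as a small category $C$ with functors $C^n\to C$ interpreting the operations of $\mathcal V$ and satisfying its identities. Normality can be tested on the underlying small category.

### A Taylor term implies normality

We first recall why endomorphism monoids are commutative. This is Taylor's form of the Eckmann–Hilton argument [T]; see also [Br], and [Bo] for the congruence modular case.

Let $t$ be an $n$-ary Taylor term and let $M$ be the endomorphism monoid of an object of $C$. By idempotence, $t$ restricts to a monoid homomorphism $M^n\to M$. Put $\varphi_i(a)=t(1,\dots,a,\dots,1)$, with $a$ in place $i$. Then $\varphi_i(a)$ commutes with $\varphi_j(b)$ whenever $i\ne j$.

For $A\subseteq[n]=\{1,\dots,n\}$, put $a_A=\prod_{j\in A}\varphi_j(a)$, so that $a_{[n]}=a$. Substituting $x=a$ and $y=1$ in $(T_i)$ gives $a_A=a_B$ for sets with $i\in A$ and $i\notin B$. Therefore
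$$a=a_A\,a_{[n]\setminus A}=a_B\,a_{[n]\setminus A}$$
is a product of elements $\varphi_j(a)$ with $j\neq i$. So $a$ commutes with $\varphi_i(b)$. This holds for every $i$, so $a$ commutes with $b$.

Now let $gf$ be invertible and let $v$ be an automorphism of $cf$. Replacing $g$ by $(gf)^{-1}g$, we may assume that $gf=1$. The endomorphism $fg$ commutes with $v$, so
$$(gv^{-1}f)(gvf)=gv^{-1}(fg)vf=gfgf=1.$$
Similarly $(gvf)(gv^{-1}f)=1$. Thus $C$ is normal.

### Without a Taylor term, normality fails

Assume that $\mathcal V$ has no Taylor term. Let $F(X)$ be the free algebra on a non-empty set $X$. Let $J(X)\subseteq F(X)$ be the inverse image of the generator under $F(X)\to F(1)$. Its elements are the $t(a_1,\dots,a_n)$ with $t$ idempotent and $a_i\in X$.

The next lemma is a form of Taylor's characterization [T]. We include a proof.

**Lemma 4.1.** *The inclusions $X\to J(X)$ have retractions $\xi_X$, natural in $X$.*

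*Proof.* Consider terms modulo the identities of $\mathcal V$. For an $n$-ary term $t$ and a map $\sigma\colon[n]\to[m]$, let $t^\sigma$ be the $m$-ary term $t(x_{\sigma1},\dots,x_{\sigma n})$, called a *minor* of $t$. We seek $\xi(t)\in[n]$, for every $n\geq1$ and every idempotent $n$-ary $t$, such that
$$\xi(t^\sigma)=\sigma(\xi(t)). \tag{4.1}$$
By compactness of a product of finite sets, it suffices to satisfy finitely many of these conditions.

Two idempotent terms $s,s'$ are both minors of the idempotent term
$$s\big(s'(x_{11},\dots,x_{1l}),\dots,s'(x_{k1},\dots,x_{kl})\big).$$
So the finitely many terms involved are all minors of a single idempotent term $t$. Since $t$ is not a Taylor term, there is an $i$ for which no identity $(T_i)$ holds.

If $t^\sigma=t^\tau$, then $\sigma(i)=\tau(i)$. Otherwise, substituting $x$ for $x_{\sigma(i)}$ and $y$ for all other variables would give $(T_i)$. Hence $\xi(t^\sigma)=\sigma(i)$ is well defined on the minors of $t$, and it satisfies (4.1) there. This proves that $\xi$ exists.

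Put $\xi_X(t(a_1,\dots,a_n))=a_{\xi(t)}$. Suppose that $t(a_1,\dots,a_n)=s(b_1,\dots,b_k)$ in $F(X)$. Enumerating the distinct elements among the $a_i$ and $b_j$ turns this equality into an identity $t^\sigma=s^\tau$. Then (4.1) gives $a_{\xi(t)}=b_{\xi(s)}$. So $\xi_X$ is well defined, and it is clearly a natural retraction. ∎

We now use a categorical analogue of the free topological algebras in [T]. Let $N\colon\mathrm{Cat}\to\mathrm{sSet}$ be the nerve and $\tau_1$ its left adjoint. We use the standard facts that $\tau_1N\cong\mathrm{id}$ and that $\tau_1$ preserves finite products.

Apply $F$ degreewise to $NM_0$, obtaining a simplicial $\mathcal V$-algebra $S$. Since $\tau_1$ preserves finite products, $C=\tau_1S$ is a category internal to $\mathcal V$.

The simplicial set $S$ maps to the constant simplicial set $F(1)$, so it is the disjoint union of the fibres of this map. One fibre is $J(NM_0)$. Hence $C'=\tau_1J(NM_0)$ is a coproduct summand of the underlying category of $C$. Lemma 4.1 gives functors
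$$M_0\longrightarrow C'\longrightarrow M_0$$
whose composite is the identity.

Consider the images in $C'$ of the elements $f,g,v$ of (2.1). We have $gf=1$, and $v$ is an automorphism. If $gvf$ were invertible in $C$, it would be invertible in $C'$ and then in $M_0$, which is false. So $C$ is not normal. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

In this section the trivial objects are the skeletal groupoids. Condition (P1) always holds, by the description of trivial functors in Section 2.

Let $q\colon C_0\to Q$ be the quotient by the relation of being isomorphic. A *gluing* of $C$ is a functor $\eta\colon C\to D$, with $D_0=Q$ and $\eta_0=q$, that is universal among functors whose object map factors through $q$.

**Lemma 5.1.** *If $\eta\colon C\to D$ is a conservative gluing and $D$ is skeletal, then $C^\times\to C\to D$ is short preexact.*

*Proof.* A functor out of $C$ sends $C^\times$ to automorphisms exactly when its object map factors through $q$. So $\eta$ is the precokernel of $C^\times\to C$. The prekernel of $\eta$ is the inverse image of the automorphisms of $D$, which is $\eta^{-1}(D^\times)=C^\times$. ∎

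### 5.1. Taylor varieties

The category $\mathrm{Cat}(\mathcal V)$ is locally presentable, hence cocomplete. Regard $C_0$ and $Q$ as discrete categories, and let $\eta\colon C\to D$ be the pushout of $q$ along $C_0\to C$. The functor $C\mapsto C_0$ preserves pushouts, because it has the indiscrete category functor as a right adjoint. So $\eta$ is a gluing.

By Theorems A and B, the functor $p\colon C\to C/C^\times$ has gaunt codomain and sends only invertible arrows to identities. It is therefore conservative. It factors as $p=r\eta$, where $r$ is the identity on objects.

Since $p$ is conservative, so is $\eta$. Since $r$ sends invertible arrows to identities and is the identity on objects, $D$ is skeletal. Lemma 5.1 proves C(1). ∎

### 5.2. Varieties of monoids

Categories internal to monoids are strict monoidal categories, and we write their product as $\otimes$. We construct two that have no conservative internal functor to a skeletal category.

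Let $M$ be the monoid coproduct of $M_0$ and an infinite cyclic group $\langle z\rangle$. Let $P\colon M\to M$ be the endomorphism that fixes $M_0$ and sends $z$ to $1$. The element $gzfz^{-1}$ is not invertible: the homomorphism $M\to M_0$ that fixes $M_0$ and sends $z$ to $v$ takes it to a constant map.

Let $I$ be the indiscrete category on $\{0,1\}$. The formula
$$\omega(i\to j,\ m)=z^jP(m)z^{-i}$$
defines a functor $\omega\colon I\times M\to M$. It satisfies
$$\omega(a,\omega(a',m))=\omega(a,m). \tag{5.1}$$

Below, $\{e\}$ and $\{\infty\}$ are terminal categories, and $e$ is the unit of $\otimes$. The letters $a,a'$ denote arrows of $I$, and $m$ denotes an element of $M$.

**Example 1.** Let $C=\{e\}\sqcup I\sqcup M\sqcup M'\sqcup\{\infty\}$, where $M'$ is a copy of $M$. Let $a\otimes m=m\otimes a$ be the copy of $\omega(a,m)$ in $M'$. Let every other product of two arrows different from $e$ be $\infty$.

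Any product of three arrows different from $e$ is $\infty$, so $\otimes$ is associative. The monoids $C_1$ and $C_0$ satisfy $xy=yx$ and $x^2=x^3$.

**Example 2.** Let $C=\{e\}\sqcup I\sqcup M$, with
$$a\otimes a'=a,\qquad a\otimes m=\omega(a,m),\qquad m\otimes y=m\quad\text{for every arrow }y.$$
Associativity for triples $(a,a',m)$ is (5.1), and for all other triples it is immediate. The monoids $C_1$ and $C_0$ satisfy $xyx=xy$.

In either example, let $\lambda$ be an internal functor from $C$ to a skeletal category. Then $\lambda(1_0)=\lambda(1_1)$, so $\lambda(1_0\otimes f)=\lambda(1_1\otimes f)$. This says that $\lambda(f)=\lambda(zfz^{-1})$, read in $M'$ for Example 1 and in $M$ for Example 2. Hence
$$\lambda(gzfz^{-1})=\lambda(gf)$$
is an identity, and $\lambda$ is not conservative. By Lemma 2.1, groupoids and skeletal categories do not form a pretorsion theory in any variety of monoids containing either example.

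Now let $\mathcal V$ be a variety of monoids. There are three cases.

*Case 1: $\mathcal V$ satisfies no identity $x^{n+1}=x$ with $n\geq1$.* Suppose that a variable occurs $i$ times on one side of an identity of $\mathcal V$ and $j>i$ times on the other. Setting the other variables equal to $1$ gives $x^i=x^j$, so $i\ge2$. Every identity of $\mathcal V$ therefore follows from $xy=yx$ and $x^2=x^3$. So Example 1 is internal to $\mathcal V$.

*Case 2: for some $n\geq1$, $\mathcal V$ satisfies $x^{n+1}=x$ but not $x^ny=yx^n$.* Some member of $\mathcal V$ is then a union of groups with a non-central idempotent. By Clifford's theorems [H, §§4.1–4.2], a union of groups is a semilattice of completely simple semigroups, and its idempotents are central if all these components are groups. So some component is not a group. It therefore contains a two-element left-zero or right-zero semigroup $\{a,b\}$.

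By symmetry, assume that $\{a,b\}$ is left-zero. An identity valid in the monoid $\{1,a,b\}\in\mathcal V$ has the same variables on both sides, in the same order of first occurrence. It therefore follows from $xyx=xy$. So Example 2 is internal to $\mathcal V$.

*Case 3: for some $n\geq1$, $\mathcal V$ satisfies both identities.* The term $t(x_1,x_2,x_3,x_4)=x_1x_2^{2n-1}x_3x_4^n$ is idempotent, and
$$t(x,x,y,y)=t(y,x,x,y)=t(y,y,y,x)=x^ny.$$
So $t$ is a Taylor term.

Together with C(1), these three cases prove C(2). ∎

### 5.3. Toposes with a natural numbers object

Let $\mathcal E$ be such a topos, and work in its intuitionistic internal logic. As in [BCGT], we describe the gluing by words. Equality of objects need not be decidable, so a word need not have a reduced form. We use confluence instead, as in the constructive theory of free groups [MRR].

Let $L$ be the free category on the graph $qd,qc\colon C_1\rightrightarrows Q$. Its arrows are the words $(f_n,\dots,f_1)$ with $qcf_i=qdf_{i+1}$, including an empty word at each element of $Q$.

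Write $a\rightsquigarrow b$ if $b$ is obtained from $a$ by one of two steps:

* *merging* adjacent letters $f,g$ that are composable in $C$ into the letter $fg$;
* *deleting* a letter that is an identity.

Each step preserves endpoints and lowers the length by one. Call $a$ *reducible* if $a\rightsquigarrow b$ for some $b$. Write $\rightsquigarrow^*$ for the reflexive transitive closure.

Two steps from the same word either give the same result, or can be joined by one further step on each side. Indeed, for distinct steps there are three possibilities:

* steps at disjoint positions commute;
* two overlapping merges are joined by associativity;
* a merge and the deletion of one of the merged letters give the same word.

These cases depend only on the types and positions of the steps, so the distinction is decidable. By induction, $\rightsquigarrow^*$ is confluent.

Consequently, having a common reduct is the congruence on $L$ generated by $\rightsquigarrow$. Let $D$ be the quotient category, and put $\eta(f)=[(f)]$. By this presentation, $\eta\colon C\to D$ is a gluing. A word represents an identity if and only if it reduces to an empty word.

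**Lemma 5.2.** *Suppose that the concatenation $ab$ reduces to an empty word. Then $a$ is reducible, or $b$ is reducible, or*
$$a=(f_n,\dots,f_1),\qquad b=(g_1,\dots,g_n)$$
*for some $n\geq0$, with every $f_ig_i$ defined and an identity.*

*Proof.* We use induction on the length of $a$. If either word is empty, the other is empty or reducible.

Otherwise write $a=a'(f)$ and $b=(g)b'$. The given reduction has at least two steps. If the first takes place inside $a$ or inside $b$, we are done. In the remaining case it produces $a'(fg)b'$.

Consider the second step. If it takes place inside $a'$ or $b'$, then $a$ or $b$ is reducible. If it merges $fg$ with its left neighbour, that neighbour is composable with $f$, so $a$ is reducible. If it merges $fg$ with its right neighbour, then $b$ is reducible in the same way.

In the remaining case the second step deletes $fg$. Then $fg$ is an identity and $a'b'$ reduces to an empty word. Apply the induction hypothesis to $a',b'$. ∎

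**Lemma 5.3.** *If $[a]$ and $[b]$ are mutually inverse, then $a$ reduces to a word all of whose letters are invertible in $C$.*

*Proof.* We use induction on the sum of the lengths. Apply Lemma 5.2 to $ab$ and to $ba$. If either application shows that $a$ or $b$ is reducible, replace that word by a shorter reduct and use the induction hypothesis. In the remaining case $a=(f_n,\dots,f_1)$ and $b=(g_1,\dots,g_n)$, with all $f_ig_i$ and $g_if_i$ identities. ∎

An invertible letter $f$ satisfies $qdf=qcf$. So Lemma 5.3 shows that $D$ is skeletal.

A one-letter word $(h)$ reduces only to itself or, when $h$ is an identity, to an empty word. So Lemma 5.3 also shows that $\eta$ is conservative. Lemma 5.1 now gives the "if" part of C(3).

### 5.4. Necessity of a natural numbers object

Suppose that groupoids and skeletal categories form a pretorsion theory on $\mathrm{Cat}(\mathcal E)$, where $\mathcal E$ is a topos. Let $I$ be the indiscrete category on $2=1+1$, and let $\eta\colon I\to D$ be the precokernel in its sequence. Then $\eta$ is an epimorphism. By (P1), every functor from $I$ to a skeletal category factors uniquely through $\eta$.

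The functor $C\mapsto C_0$ is a left adjoint, so $\eta_0\colon2\to D_0$ is an epimorphism. It is constant because $D$ is skeletal. Hence $D_0\cong1$, and $D$ is a monoid $Z$.

Functors from $I$ to a monoid correspond to invertible global elements of that monoid. Therefore $Z$ is the free monoid on one invertible global element $z$. Applying this to the monoids $X^X$, each automorphism of an object $X$ is the action of $z$ in a unique $Z$-action on $X$.

We now use a doubling argument; compare [SW]. Let $\delta\colon Z\to Z$ be the homomorphism with $\delta(z)=z^2$. Let $Z$ act on $Z\times2$ by
$$z\cdot(l,0)=(l,1),\qquad z\cdot(l,1)=(zl,0).$$
Then $z^2\cdot(l,i)=(zl,i)$. Uniqueness of actions gives $\delta(k)\cdot(l,i)=(kl,i)$ for all $k$. In particular,
$$\delta(k)\cdot(1,0)=(k,0),\qquad z\cdot(1,0)=(1,1).$$
So $\delta$ is monic and its image is disjoint from $z$. Thus $[z,\delta]\colon1+Z\to Z$ is a monomorphism.

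By Freyd's theorem [J, §D5.1], a topos containing a monomorphism $1+Z\to Z$ has a natural numbers object. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

For each object $A$, choose a sequence as in (P2) and a factorization of its composite through an object $Z_A\in\mathcal Z$. This gives a commutative square
$$\begin{array}{ccc}TA&\longrightarrow&A\\ \downarrow&&\downarrow\\ Z_A&\longrightarrow&FA.\end{array}\tag{6.1}$$

Define a *model* to be a category $\mathcal S$ with the same objects as $\mathcal A$, together with an identity-on-objects functor $\Sigma\colon\mathcal A\to\mathcal S$, such that:

* (a) $\mathcal S(X,Y)$ is a singleton if $X\in\mathcal Z$, if $Y\in\mathcal Z$, or if $X\in\mathcal T$ and $Y\in\mathcal F$;
* (b) $\Sigma$ sends every square (6.1) to a square that is both a pullback and a pushout;
* (c) $\Sigma$ sends every cocone in $\mathcal K$ to a colimit.

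Morphisms of models are functors commuting with $\Sigma$.

In a model, the objects of $\mathcal Z$ are zero objects. So (b) says that the sequences in (P2) become short exact. The closures of $\mathcal T$ and $\mathcal F$ under isomorphism in $\mathcal S$ therefore form a torsion theory, and $\Sigma$ is a $\mathcal K$-functor.

A category with the objects of $\mathcal A$ and a functor $\Sigma$ as above is a many-sorted algebra. Its sorts are the sets $\mathcal S(X,Y)$, its operations are composition and the constants $\Sigma(f)$, and its equations are the category and functor laws. Each of (a)–(c) requires specified cones of hom-sets to be limit cones.

Hence the models are the set-valued models of a small limit sketch. They form a locally presentable category [AR, Chapter 1], which has an initial object $\Sigma\colon\mathcal A\to\mathcal S_{\mathcal K}$.

Let $G\colon\mathcal A\to\mathcal X$ be a $\mathcal K$-functor. It sends each object of $\mathcal Z$ to an object that is both torsion and torsion-free, hence zero. It follows that
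$$\mathcal S_G(X,Y)=\mathcal X(GX,GY)$$
defines a model. Functors $H$ with $H\Sigma=G$ correspond bijectively to morphisms of models $\mathcal S_{\mathcal K}\to\mathcal S_G$, so there is exactly one. It is a torsion theory functor because $G$ is.

If $\mathcal A$ has finite coproducts and $\mathcal K$ consists of them, then $\mathcal S_{\mathcal K}$ has finite coproducts by (c), and both $\Sigma$ and $H$ preserve them.

For $\mathcal K=\varnothing$ and arbitrary $\mathcal A$, we use the Rees quotient familiar from semigroup theory. Let $\mathcal S(X,Y)$ consist of the non-trivial morphisms $X\to Y$ and one further element $0$. Compose as in $\mathcal A$, making $0$ absorbing and replacing trivial composites and trivial identities by $0$. This defines a category because the trivial morphisms form an ideal. The evident functor $\Sigma$ sends exactly the trivial morphisms to $0$, and (a) holds.

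Let $k$ be a prekernel of $f$. It is a monomorphism [FF]. Moreover, if $kl$ is trivial then so is $l$. Indeed, write $kl=ba$ with the domain of $b$ in $\mathcal Z$. Since $fb$ is trivial, $b=kb'$ for some $b'$, and hence $l=b'a$.

These two facts show that $\Sigma k$ is monic. A morphism annihilated by $\Sigma f$ is either $0$ or of the form $\Sigma\lambda$ with $f\lambda$ trivial. In both cases it factors through $\Sigma k$. So $\Sigma k$ is a kernel of $\Sigma f$. The argument for precokernels is dual. In particular, $\Sigma$ is a torsion theory functor.

Finally, a torsion theory functor $G$ sends trivial morphisms to zero. So $H(\Sigma f)=G(f)$ and $H(0)=0$ define a functor with $H\Sigma=G$. It is the only one, because each $0$ factors through an object of $\mathcal Z$. ∎
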